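\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\def\Integer{\mathbb Z}
\def\Complex{\mathbb C}
\def\CP{\mathbb C\mathbb P}
\def\CC{{\cal C}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Incidence theorems behind the Hietarinta equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
{\bf Abstract.} Adler interpreted the Hietarinta equation as a ruler
construction on a conic, and asked for a more general construction which
would explain its consistency geometrically. We give an answer. The vertices
of the consistency cube are the orthocenters, with respect to a suitable
polarity, of the triangles formed by the six parameter points, and these
points need not lie on a conic. For generic parameters every regular closed
figure is of this kind, on the cube and on any other simple polyhedron.
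Nondegenerate planar lattices of dimension at least three with constant
parameters are classified: they lie either on a conic or on a cubic. The
Hietarinta equation is also obtained as a reduction of quadrilateral lattices.
\end{quote}

\section{Introduction}

The equation
\begin{equation}\label{H}
 (x-e^2)(x_1-o^1)(x_2-e^1)(x_{12}-o^2)=(x-e^1)(x_1-e^2)(x_2-o^2)(x_{12}-o^1)
\end{equation}
was found by Hietarinta \cite{H}. Subscripts denote shifts on the lattice, and
the parameters $o^i,e^i$ belong to its $i$-th direction. The equation is
3-dimensionally consistent in the sense of \cite{ABS}: the three ways of
computing $x_{123}$ from $x,x_1,x_2,x_3$ give the same value. Adler \cite{A}
showed that it can be solved with a ruler. Regard all quantities as values of
a rational parameter on a conic, denote the corresponding points by capital
letters, and put
\begin{equation}\label{map}
\begin{gathered}
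 P^1=XO^1\cap X_1E^1,\quad P^2=XO^2\cap X_2E^2,\\
 P^1_2=X_2O^1\cap P^1P^2,\quad P^2_1=X_1O^2\cap P^1P^2,\\
 X_{12}=E^1P^1_2\cap E^2P^2_1.
\end{gathered}
\end{equation}
Then $X_{12}$ lies on the conic and its parameter satisfies (\ref{H}).

For the double cross-ratio equation, the paper \cite{A} goes further. The
corresponding ruler construction remains consistent away from the conic, where
it is a projection of the quadrilateral lattices of Doliwa and Santini
\cite{DS}. For equation (\ref{H}), both the existence of a more general
construction and a geometric proof of consistency were left open. The later
work known to us is algebraic. In particular, the equation was linearized by
Ramani, Joshi, Grammaticos and Tamizhmani \cite{RJGT}, and a non-autonomous
version was solved by Gubbiotti and Scimiterna \cite{GS}.

Here we settle both questions and determine how far the mapping (\ref{map})
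remains consistent away from the conic. Section \ref{s:polar} collects
classical facts on polar triangles. In Section \ref{s:closure} we prove a
closure theorem for arbitrary simple polyhedra, together with its converse.
The case of the cube gives, in Section \ref{s:H}, the consistency conditions
for (\ref{map}) and a geometric proof for (\ref{H}). Sections \ref{s:ortho}
and \ref{s:cubic} classify the resulting lattices, with variable and with
constant parameters. In the second case a new family appears, inscribed in a
cubic curve. Section \ref{s:Q} derives (\ref{H}) from quadrilateral lattices.

The converse theorem starts with a cancellation argument on a triangulated
surface, of the kind developed by Richter-Gebert \cite{RG} and by Fomin and
Pylyavskyy \cite{FP}. Jiang, Liu and Liu \cite{JLL} recently extended such
arguments to a plane with a given polarity. In our theorem the existence of
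the polarity is the conclusion. It comes from a linear system which occurs in
Kalai's theory of hyperconnectivity \cite{K}.

The constructions below are related as follows.
\[
\begin{array}{ccc}
 \mbox{closed figures on simple polyhedra} & & \\
 \big\downarrow\ \mbox{\scriptsize cube} & & \\
 \mbox{orthocentric cubes and lattices} & & \\
 \big\downarrow\ \mbox{\scriptsize equilateral conic} & & \\
 \mbox{Hietarinta equation} & \longleftarrow & \mbox{quadrilateral lattices}\\
 \big\uparrow\ \mbox{\scriptsize conic} & & \\
 \mbox{planar lattices, constant parameters} &
 \stackrel{\rm cubic}{\longrightarrow} & \mbox{shifts in the group law}
\end{array}
\]
We work over $\Complex$. ``Generic'' means outside a proper algebraic subset,
or outside countably many of them when a whole lattice is concerned.

\section{Polar triangles and orthocenters}\label{s:polar}

Points of the plane are represented by vectors of $V=\Complex^3$, and lines by
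linear forms. The first lemma is a form of Ceva's theorem.

\begin{lemma}\label{l:ceva}
Let $P_1P_2P_3$ be a triangle with the sides $\ell_i=P_jP_k$, and let
$A_1,A_2,A_3$ be points such that $g_{ij}=\ell_i(A_j)\ne0$ for $i\ne j$. Then
the three lines $A_iP_i$ are distinct, and they are concurrent if and only if
\begin{equation}\label{ceva}
 g_{12}g_{23}g_{31}=g_{21}g_{32}g_{13}.
\end{equation}
\end{lemma}
\begin{proof}
The line $A_kP_k$ is $g_{jk}\ell_i-g_{ik}\ell_j$. No two of these forms are
proportional, and their determinant in the basis $\ell_1,\ell_2,\ell_3$ is, up
to sign, the difference of the two sides of (\ref{ceva}).
\end{proof}

An {\em absolute} is a nondegenerate symmetric bilinear form $Q$ on $V$, taken
up to a factor. We also specify it by $H=Q^{-1}\in S^2V$, which is a bilinear
form on lines. The polar of a point $A$ is the line $Q(A,\cdot)$, and the pole
of a line $m$ is the point $H(m,\cdot)$. Points $A,B$ are {\em conjugate} if
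$Q(A,B)=0$. Lines $m,n$ are {\em perpendicular} if $H(m,n)=0$, that is, if each
contains the pole of the other.

Call a triangle {\em oblique} if no two of its vertices are conjugate and no
two of its sides are perpendicular. Its altitudes join the vertices to the
poles of the opposite sides. They are concurrent by Lemma \ref{l:ceva}, applied
to $\ell_i=Q(A_i,\cdot)$; this is Chasles' theorem \cite{C}. The common point
is the {\em orthocenter}. It lies on no side, since no altitude is a side.

A conic $q\in S^2V^*$ is {\em equilateral} if $\langle q,H\rangle=0$. A pair of
lines is thus equilateral exactly when the lines are perpendicular. The next
lemma is the projective version of the Brianchon--Poncelet theorem on
rectangular hyperbolas.

\begin{lemma}\label{l:BP}
A conic through the vertices of an oblique triangle $ABC$ is equilateral if and
only if it passes through the orthocenter $X$.
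\end{lemma}
\begin{proof}
The conics through $A,B,C$ form a 3-dimensional vector space. The functional
$\langle\cdot,H\rangle$ is nonzero on it, because $AB$ is not perpendicular to
$AC$. Its kernel contains the line pairs $AX\cdot BC$ and $BX\cdot AC$, and
these span the pencil through $A,B,C,X$.
\end{proof}

Let at least three points be given, finite in number, with no three collinear.
An absolute is {\em admissible} for them if no two of the points are conjugate
and no two distinct lines joining them are perpendicular.

\begin{lemma}\label{l:adm}
A generic absolute is admissible. For any smooth conic $q$, so is a generic
absolute among those for which $q$ is equilateral.
\end{lemma}
\begin{proof}
The excluded set in $S^2V$ consists of the irreducible cubic $\det H=0$, of
hyperplanes $\langle mn,H\rangle=0$, and of quadrics which, in a basis
beginning with two of the points, have the irreducible equation
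$H_{13}H_{23}=H_{12}H_{33}$. None of these contains the hyperplane
$\langle q,H\rangle=0$, since $q$ is not a pair of lines.
\end{proof}

\section{Closure theorem}\label{s:closure}

Consider a convex polyhedron which is simple, that is, has three faces at each
vertex. We denote its faces by $a,b,\dots$, its edges by $ab$ and its vertices
by $abc$. A {\em figure} consists of points $A_a$ of the plane, called the
parameters, and points $X_{abc}$. To the edge with the ends $abc$ and $abd$ we
assign the point
\begin{equation}\label{P}
 P_{ab}=X_{abc}A_c\cap X_{abd}A_d.
\end{equation}
The figure is {\em regular} if at every vertex and every edge
\begin{itemize}
\item[(R1)] no three of the points $A_a,A_b,A_c,X_{abc}$ are collinear;
\item[(R2)] the two lines in (\ref{P}) are distinct;
\item[(R3)] $P_{ab},P_{ac},P_{bc}$ form a triangle, and
 $A_b\notin P_{ab}P_{ac}$ for each ordering of $a,b,c$.
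\end{itemize}
It is {\em closed} if, for each face $a$, all the points $P_{ab}$ lie on a line
$\ell_a$, the {\em axis} of the face. For a triangular face this is Pascal's
collinearity for a hexagon. For a quadrilateral face it is the collinearity of
$P^1,P^2,P^1_2,P^2_1$ in (\ref{map}). Finally, the figure is {\em orthocentric}
if, for some absolute, all triangles $A_aA_bA_c$ at the vertices are oblique
and the points $X_{abc}$ are their orthocenters.

\begin{theorem}\label{th:closure}
1) Let no three parameters be collinear. For any admissible absolute, the
orthocenters form a regular closed figure.

2) For generic parameters, every regular closed figure is orthocentric, and its
absolute is unique.
\end{theorem}
\begin{proof}
1) Both lines in (\ref{P}) are perpendicular to $A_aA_b$. They are distinct,
since $A_cA_d$ is not perpendicular to $A_aA_b$. Hence $P_{ab}$ is the pole of
$A_aA_b$ and lies on the polar of $A_a$. Conditions (R1) and (R3) hold because
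the triangles are oblique.

2) For adjacent faces put $g_{ab}=\ell_a(A_b)\ne0$. At a vertex $abc$ the three
axes are the sides of the triangle $P_{bc}P_{ac}P_{ab}$, and the lines
$A_aP_{bc}$, $A_bP_{ac}$, $A_cP_{ab}$ pass through $X_{abc}$. By Lemma
\ref{l:ceva}, the ratios $r_{ab}=g_{ab}/g_{ba}$ satisfy
$r_{ab}r_{bc}r_{ca}=1$. They form a cocycle on the triangulated sphere dual to
the polyhedron, so $r_{ab}=s_b/s_a$. After replacing $\ell_a$ by $s_a\ell_a$,
we have
\begin{equation}\label{sym}
 \ell_a(A_b)=\ell_b(A_a)\quad\mbox{for all adjacent } a,b.
\end{equation}
This normalization is unique up to a common factor. Genericity has not been
used so far.

The linear system (\ref{sym}) has the 6-dimensional space of {\em polar}
solutions $\ell_a=Q(A_a,\cdot)$, with $Q$ symmetric. For generic vectors $A_a$
it has no others. This is known in the theory of hyperconnectivity \cite{K,N},
and we include the short proof by Whiteley's vertex splitting \cite{W}. By
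semicontinuity, it is enough to find one choice of vectors for which the
solution space has dimension 6. For the tetrahedron, three of the forms
$\ell_a$ determine $Q$, and the fourth is determined by its values at their
three parameters. Any larger triangulated sphere has an edge $uv$ whose ends
have exactly two common neighbours $b,c$, and contracting it gives a smaller
triangulated sphere. Choose generic vectors for the smaller sphere and put
$A_u=A_v$. The equations on the edges $ub,vb,uc,vc,uv$ show that
$\ell_u-\ell_v$ vanishes at $A_b,A_c,A_u$. Thus $\ell_u=\ell_v$, the system
reduces to that of the smaller sphere, and the claim follows by induction.

So $\ell_a=Q(A_a,\cdot)$. By (R3), $Q$ is nondegenerate and adjacent parameters
are not conjugate. The point $P_{ab}=\ell_a\cap\ell_b$ is the pole of $A_aA_b$,
hence $X_{abc}$ lies on all three altitudes. No two sides are perpendicular,
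since otherwise an altitude would be a side, contrary to (R1). Finally, the
axes of a regular orthocentric figure are the polars of the parameters, so the
uniqueness of $Q$ follows from that of the normalization (\ref{sym}).
\end{proof}

For the cube the genericity condition can be made exact. Let $O^i$ and $E^i$ be
the parameters of the faces $n_i=0$ and $n_i=1$. In an orthocentric cube, $X$ is
then the orthocenter of $O^1O^2O^3$, $X_1$ that of $E^1O^2O^3$, $X_{12}$ that of
$E^1E^2O^3$, and so on.

\begin{theorem}\label{th:cube}
Let no three of the six points $O^i,E^i$ be collinear. If the three lines
$O^iE^i$ are not concurrent, then every regular closed cube is orthocentric, and
these cubes form a 5-parameter family. If the lines are concurrent, then the
regular closed cubes form a 6-parameter family.
\end{theorem}
\begin{proof}
Given a solution of (\ref{sym}), subtract the polar solution which agrees with
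it on the faces $O^1,O^2,O^3$. The remaining form on the face $E^i$ vanishes at
$O^j$ and $O^k$. It therefore equals $t_i\xi_i$, where $\xi_i$ is the line
$O^jO^k$. The equations not yet used are
\[
 t_i\,\xi_i(E^j)=t_j\,\xi_j(E^i),\qquad i\ne j.
\]
All their coefficients are nonzero. A nonzero solution exists exactly when the
numbers $\xi_i(E^j)$ satisfy (\ref{ceva}), and it is then unique up to a factor.
By Lemma \ref{l:ceva}, this happens exactly when the lines $O^iE^i$ are
concurrent. So the solution space has dimension 7 in the concurrent case.
Otherwise all solutions are polar, and we conclude as in Theorem
\ref{th:closure}.

A regular closed cube determines a solution up to a factor. Conversely, a
generic solution determines a closed cube by Lemma \ref{l:ceva}. This cube is
regular, since regularity is an open condition which holds for admissible polar
solutions. The parameter counts follow.
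\end{proof}

\section{Hietarinta equation}\label{s:H}

In a regular closed cube, each step of (\ref{map}) on each face intersects two
distinct lines, by (R1)--(R3). Hence (\ref{map}) restores the cube from
$X,X_1,X_2,X_3$, and all three ways lead to the same point $X_{123}$.

We also need the following consequence of Lemma \ref{l:BP}. The pencil of conics
through $A_a,A_b,A_c,A_d$ contains an equilateral conic. Therefore, in an
orthocentric figure,
\begin{equation}\label{edge}
 X_{abc},\ X_{abd},\ A_a,\ A_b,\ A_c,\ A_d\quad\mbox{lie on a conic.}
\end{equation}

\begin{theorem}\label{th:cons}
Let no three of the six points $O^i,E^i$ be collinear.

1) The mapping (\ref{map}) is consistent around the cube for generic initial
data subject to the three conditions
\begin{equation}\label{cond}
 X,\ X_i,\ O^1,\ O^2,\ O^3,\ E^i\quad\mbox{lie on a conic},\qquad i=1,2,3.
\end{equation}
If the lines $O^iE^i$ are not concurrent, these conditions are also necessary
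for obtaining a regular closed cube.

2) If the six points lie on a conic $\CC$, then (\ref{map}) is consistent for
generic $X,X_1,X_2,X_3\in\CC$, and the whole cube lies on $\CC$. In particular,
equation (\ref{H}) is 3-dimensionally consistent.
\end{theorem}
\begin{proof}
Necessity follows from Theorem \ref{th:cube} and (\ref{edge}).

For sufficiency, let $q_i$ be the conic through $X,O^1,O^2,O^3,E^i$. Let $D$ be
the set of data in which all $q_i$ are smooth and $X_i\in q_i$. In case 2) take
instead the data on $\CC$, so that $q_i=\CC$. In both cases $D$ is irreducible.

We construct an absolute from the data. Put $P^i=XO^i\cap X_iE^i$ and
$\ell_i=P^jP^k$. The triangles $P^1P^2P^3$ and $O^1O^2O^3$ are in perspective
from $X$. By Lemma \ref{l:ceva}, the forms $\ell_i$ can be scaled so that
$\ell_i(O^j)=\ell_j(O^i)$. Then $Q(O^i,\cdot)=\ell_i$ defines a symmetric form,
for which $P^i$ is the pole of $O^jO^k$.

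Let $U\subset D$ be the Zariski open set on which these steps are defined and
$Q$ is an admissible absolute. It is not empty. Indeed, choose an admissible
absolute by Lemma \ref{l:adm}, in case 2) one for which $\CC$ is equilateral.
The orthocenter $X$ lies on no line $O^jE^i$, since such a line would be an
altitude. Hence, by (\ref{edge}) or by Lemma \ref{l:BP}, the orthocenters
$X,X_1,X_2,X_3$ belong to $D$, and the construction returns the chosen absolute.

Now take any data in $U$. The point $X$ lies on the altitudes $O^iP^i$, so it is
the orthocenter of $O^1O^2O^3$. By Lemma \ref{l:BP}, the conic $q_i$ is
equilateral and contains the orthocenter of $E^iO^jO^k$. This orthocenter is
therefore the second point of $q_i$ on the altitude $E^iP^i$, which is $X_i$.
By the first part of Theorem \ref{th:closure}, the eight orthocenters extend the
data to a regular closed cube. In case 2) the conic $\CC$ is equilateral and
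contains all of them.
\end{proof}

This is the geometric proof asked for in \cite{A}. Some constraint on the planar
data is unavoidable. If (\ref{map}) were consistent for all data, the data close
to those of a regular orthocentric cube would give an 8-parameter family of
regular closed cubes, contrary to Theorem \ref{th:cube}.

\section{Orthocentric lattices}\label{s:ortho}

Orthocentric cubes can be glued into a lattice if the parameters are attached to
the lattice planes. Let $A^i(m)$, $m\in\Integer$, $i=1,2,3$, be three sequences
of points. The unit cube with the lowest vertex $n\in\Integer^3$ receives the
parameters
\[
 O^i=A^i(n_i),\qquad E^i=A^i(n_i+1).
\]
Assume that in every cube no three parameters are collinear and the lines
$O^iE^i$ are not concurrent. Given $H_0\in S^2V$ and three sequences of numbers
$t^i(m)$, put
\begin{equation}\label{Hn}
\begin{gathered}
 H(n)=H_0+h^1(n_1)+h^2(n_2)+h^3(n_3),\\
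 h^i(0)=0,\qquad h^i(m)-h^i(m-1)=t^i(m)\,A^i(m)\otimes A^i(m).
\end{gathered}
\end{equation}

\begin{theorem}\label{th:ortho}
Let $X(n)$ be the orthocenter of $A^1(n_1)A^2(n_2)A^3(n_3)$ with respect to
$H(n)$. For any $t^i$ and generic $H_0$, all unit cubes of the lattice $X$ are
regular and closed. Every lattice with this property is obtained from some $H_0$
and $t^i$.
\end{theorem}
\begin{proof}
For generic $H_0$, each $H(n)$ is admissible for the cube with the lowest vertex
$n$. Let $n'$ be any vertex of this cube. The difference $H(n')-H(n)$ is a
combination of the tensor squares of the vertices of the triangle at $n'$. So
the two absolutes have the same equilateral conics through these vertices, and
by Lemma \ref{l:BP} they give the same orthocenter. Thus the cube is
orthocentric with respect to $H(n)$, and Theorem \ref{th:closure} applies.

Conversely, by Theorem \ref{th:cube} each cube has its own absolute. Let $H,H'$
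belong to two cubes with a common face $a$. The four distinct lines $A_aA_b$
have the same poles $P_{ab}$ for both. After rescaling $H'$, we therefore have
$H'(m,\cdot)=H(m,\cdot)$ for all lines $m$ through $A_a$, that is,
$H'=H+tA_a\otimes A_a$.

Consider the four cubes around an edge, and let $A,B$ be the parameters of the
two lattice planes containing it. The two ways of passing from one cube to the
opposite one give
\[
 H+tA\otimes A+s'B\otimes B=\kappa\,(H+sB\otimes B+t'A\otimes A).
\]
Since $H$ has rank 3, the tensors $H$, $A\otimes A$, $B\otimes B$ are linearly
independent. Hence $\kappa=1$, $t=t'$, $s=s'$. The normalizations thus agree
over the whole lattice, and $t$ depends only on the plane of the face. This is
(\ref{Hn}).
\end{proof}

If all points $A^i(m)$ lie on a conic which is equilateral for $H_0$, the
lattice lies on this conic and solves (\ref{H}) with variable parameters. For
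2-periodic sequences this is the non-autonomous equation of \cite{GS}.

\section{Conics and cubics}\label{s:cubic}

We return to constant parameters $O^i,E^i$, $i=1,\dots,M$, where $M\ge3$.

\paragraph{Definition.} An {\em H-lattice} is a mapping $X:\Integer^M\to\CP^2$
all of whose 3-dimensional unit cubes are closed. It is {\em nondegenerate} if,
in each such cube, (i) no three of the fourteen points (eight vertices and six
parameters) are collinear, and (ii) the six axes do not all coincide.
\medskip

Solutions of (\ref{H}) provide H-lattices on a conic. There is exactly one more
nondegenerate family. Below, $|n|=n_1+\dots+n_M$.

\begin{theorem}\label{th:class}
Every nondegenerate H-lattice is of one of the following two types.

1) All points $X(n),O^i,E^i$ lie on a smooth conic, and their parameter values
satisfy (\ref{H}) in every pair of directions.

2) All these points are smooth points of an irreducible cubic, and in its group
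law
\begin{equation}\label{ell}
 O^i+E^i=S,\qquad X(n)=C_{|n|}+\sum_in_iO^i,\qquad C_{m+2}=C_m-S.
\end{equation}
Conversely, on any irreducible cubic, formulae (\ref{ell}) with generic
$O^i,S,C_0,C_1$ define a nondegenerate H-lattice.
\end{theorem}

The proof uses a cubic attached to each face. It is obtained by the classical
residuation of two families of lines (see \cite{T} for a recent account).

\begin{lemma}\label{l:cubic}
Let $f=XX_1X_{12}X_2$ be a face of a regular closed cube satisfying (i). There
is a cubic $K_f$, determined by the vertices of $f$ and by $O^1,E^1,O^2,E^2$,
with the following properties.

1) It meets each line in the four pairs
\begin{equation}\label{pairs}
\begin{gathered}
 (XO^1,\,X_{12}E^2),\qquad (XO^2,\,X_{12}E^1),\\
 (X_1E^1,\,X_2E^2),\qquad (X_1O^2,\,X_2O^1)
\end{gathered}
\end{equation}
in exactly three distinct points: the two named points and the intersection
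point of the pair.

2) It passes through the parameter $A_f$ of the face and through the point
$W=O^1E^1\cap O^2E^2$.
\end{lemma}
\begin{proof}
Number the adjacent faces modulo 4, so that $A_1,\dots,A_4$ are
$O^1,O^2,E^1,E^2$, and write $\ell=\ell_f$. For $b=a\pm1$, the line $X_{fab}A_b$
joins $A_b$ to $P_{fa}=\ell\cap\ell_a$, so it is
\[
 m_{ab}=\ell(A_b)\,\ell_a-\ell_a(A_b)\,\ell.
\]
These are the eight lines (\ref{pairs}), and they are distinct by (i). The two
products below coincide modulo $\ell$, so we can define $K_f$ by
\begin{equation}\label{K}
 m_{12}m_{23}m_{34}m_{41}-m_{21}m_{32}m_{43}m_{14}=\ell\,K_f.
\end{equation}
Neither product contains $\ell$. Hence (\ref{K}) is the only member of their
pencil which does, and $K_f$ depends only on the data stated.

1) The line $m_{12}$ meets the four lines of the second product in $X_{f12}$,
in $A_2$, in $R=m_{12}\cap m_{43}$ and in $P_{f1}$. The first three points are
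distinct by (i). They are not on $\ell$, because $A_2\notin\ell$ and $P_{f1}$
differs from $P_{f2}$ and $P_{f4}$. So they lie on $K_f$. The left side of
(\ref{K}) does not vanish identically on $m_{12}$, so there are no further
common points. The other lines are treated in the same way.

2) Normalize the axes by (\ref{sym}). Then
$m_{ab}(A_f)=g_{fa}g_{fb}-g_{ab}\,\ell(A_f)$ is symmetric in $a,b$, and
(\ref{K}) gives $\ell(A_f)K_f(A_f)=0$. This holds identically in the value
$\ell(A_f)$, so $K_f(A_f)=0$.

Next, scale the vectors so that $W=A_1-A_3=A_2-A_4$. The expression $m_{ab}(Y)$
is bilinear and skew-symmetric in $A_b,Y$. Hence $m_{a,a+1}(W)=m_{a,a-1}(W)$,
and $\ell(W)K_f(W)=0$. This holds identically in the forms $\ell,\ell_a$, so
$K_f(W)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:class}]
{\em Regularity.} Condition (i) implies (R1) and (R2). It also implies that
$P_{ab}$ differs from the four points in (\ref{P}), whence $P_{ab}\ne P_{ac}$ at
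every vertex. Suppose that $A_b\in\ell_a$. For each end $abc$ of the edge $ab$,
the line $X_{abc}A_b=P_{ac}A_b$ is then $\ell_a$. So both ends are collinear
with $A_b$, contrary to (i). Suppose that $P_{ab},P_{ac},P_{bc}$ are collinear.
Then $\ell_a=\ell_b=\ell_c$. The same follows at the neighbouring vertices, and
hence at all vertices, contrary to (ii). Thus every cube is regular.

{\em The lines $O^iE^i$ have no common point.} Then some three of them, say the
first three, form a triangle. By Theorem \ref{th:cube}, all cubes in these
directions are orthocentric. An edge $XX_1$ belongs to four such cubes. By
(\ref{edge}), each of them gives a conic through $X,X_1,O^1,E^1$, one of
$O^2,E^2$ and one of $O^3,E^3$. Two conics differing in only one choice have
five common points with no three collinear, so they coincide. Hence the six
parameters lie on a conic $\CC$, which contains the arbitrary vertex $X$.

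Any further line $O^lE^l$ misses a vertex of the triangle, say that formed by
the first two lines. The conic obtained from the directions $1,2,l$ shares with
$\CC$ the points $X,O^1,E^1,O^2,E^2$, so it is $\CC$. The lattice is of type 1).

{\em The lines $O^iE^i$ pass through a point $W$.} Fix a 3-dimensional
sublattice. Each of its faces belongs to two of its cubes, which assign to it
the parameters $O^k$ and $E^k$. By Lemma \ref{l:cubic}, every cubic $K_f$ passes
through $W$ and all six parameters. We use the following observation twice.

\begin{itemize}
\item[$(*)$] Let $K_f$ be the union of a smooth conic $\CC$ and a line $L$. If
both named points of one line in a pair (\ref{pairs}) lie on $\CC$, then so do
both named points of the other line.
\end{itemize}
Indeed, the intersection point of the pair is then on $L$, and the other line
meets $L$ only there.

Suppose first that some vertex $X$ lies on a conic $\CC$ together with the six
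parameters. The cubic of any face at $X$ has seven common points with $\CC$, so
$K_f=\CC\cup L_f$. By $(*)$, the vertex of this face opposite to $X$ is on
$\CC$. Hence all vertices of the same parity as $X$ are on $\CC$. Moreover,
$W\in L_f$, because $W\notin\CC$. If no vertex of the other parity were on
$\CC$, then any two of the four such vertices of a cube would be collinear with
$W$. All four would be collinear, contrary to (i). So one of them, and therefore
every vertex of the sublattice, lies on $\CC$.

Suppose now that no vertex has this property. Consider the eight points formed
by $W$, the six parameters and a vertex $X$. By (i), no four are collinear. No
seven lie on a conic: if $W$ is omitted, this is our assumption, and otherwise
the conic would consist of two of the lines $O^iE^i$, which contain only five of
the points. The cubics through eight such points form a pencil with at most one
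further base point \cite[V.4.4, V.4.5]{Ha}. So in any cube at $X$, at least two
of the three neighbours of $X$ are not base points. The two faces along each of
the corresponding edges have the same cubic, and hence so do all three faces at
$X$. It follows that all faces of the sublattice have the same cubic $K$.

This cubic is irreducible. Otherwise $K=\CC\cup L$. By (i), $L$ contains at most
two of the fourteen points of a cube, and $\CC$ is a smooth conic containing the
rest. If $O^1\notin\CC$, then one of the disjoint pairs $X_{12},E^2$ and
$X_1,O^2$ lies on $\CC$, and $(*)$ gives $O^1\in\CC$. The same applies to the
other parameters. So $\CC$ contains all six parameters and a vertex, contrary to
the assumption.

Two sublattices with a common face share its cubic, which is reducible in the
first case and irreducible in the second. Hence, for $M>3$, all sublattices fall
under the same case, with the same conic or cubic. The first case gives type 1).

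In the second case, all vertices and parameters are smooth points of $K$, since
each lies on a line meeting $K$ in three distinct points. Collinear triples have
a constant sum $w$ in the group law. The pairs (\ref{pairs}) therefore give
\begin{equation}\label{law}
 X_{ij}-X=O^i-E^j=O^j-E^i,\qquad X_j-X_i=O^j-O^i=E^i-E^j.
\end{equation}
Thus $S=O^i+E^i$ does not depend on $i$. The point $C=X(n)-\sum n_iO^i$ takes
equal values at $X_i$ and $X_j$, and changes by $-S$ from $X$ to $X_{ij}$. This
is (\ref{ell}).

{\em The converse.} For generic constants the fourteen points of each cube are
distinct and no three have the sum $w$, which is (i). Formulae (\ref{ell}) imply
(\ref{law}), so the two lines of each pair (\ref{pairs}) meet $K$ in the same
third point. The two products of lines in (\ref{K}) then cut the same divisor on
$K$. Their ratio is constant on $K$, and some nontrivial combination of them
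equals $\ell K$ for a line $\ell$. The four edge points of the face lie on both
products. They do not lie on $K$, because $X+O^i\ne X_i+E^i$ for generic
constants. Hence they lie on $\ell$, and the cubes are closed.

It remains to check (ii). The sum $X_i+E^i$ does not depend on $i$, so the lines
$X_iE^i$ pass through one point $Y\in K$. We may take $X,Y$ as free constants in
place of $C_0,C_1$. Fix all constants except $O^3$, and suppose that the axes
always coincide. Then $P^3=XO^3\cap YE^3$ stays on the fixed line $P^1P^2$, which
by (i) contains neither $X$ nor $Y$. So the line $XO^3$ determines the line
$YE^3$. However, if $O',O''$ are two positions of $O^3$ collinear with $X$, the
corresponding points $E',E''$ satisfy
\[
 E'+E''+Y=2S-w+X+Y\ne w,
\]
and are not collinear with $Y$. This contradiction proves (ii) for generic
constants.
\end{proof}

\section{Reduction of quadrilateral lattices}\label{s:Q}

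Equation (\ref{H}) also has a generalization with unconstrained initial data,
in any number of directions. A quadrilateral lattice \cite{DS} is a mapping of
$\Integer^M$ into a projective space under which all unit squares become planar.
Let $o^i,e^i$ be distinct numbers, and let $p(n)\in\CP^k$ be a polynomial in
$\lambda$ of degree at most $k$, taken up to a factor. We require that
\begin{equation}\label{Psi}
 \Psi(n)=p(n)\prod_{i=1}^M\Bigl(\frac{\lambda-e^i}{\lambda-o^i}\Bigr)^{n_i}
\end{equation}
be a quadrilateral lattice in the projective space of rational functions. A
polynomial times a plane wave is a standard ansatz of soliton theory \cite{DJM},
and the linear character of the next proof is in keeping with the linearization
found in \cite{RJGT}.

\begin{theorem}\label{th:Q}
For every $k\ge1$, this requirement determines $p_{ij}$ from generic
$p,p_i,p_j$, and the resulting equation is consistent on the $M$-dimensional
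cube. For $k=1$ and $p=\lambda-x$ it is equation (\ref{H}).
\end{theorem}
\begin{proof}
Multiply (\ref{Psi}) by $\prod_i(\lambda-o^i)$. The vertex $n\in\{0,1\}^M$
becomes a polynomial $f(n)$ of degree at most $k+M$. The only restriction on it
is that it vanishes at $o^i$ when $n_i=0$ and at $e^i$ when $n_i=1$. These
conditions define $2M$ hyperplanes in $\CP^{k+M}$, any $M+1$ of which are
independent.

Consider an $M$-dimensional subspace $\Sigma$ in which no $M+1$ of the
hyperplanes have a common point; a generic subspace is of this kind. The
hyperplanes cut out in $\Sigma$ a combinatorial cube with planar faces, and its
vertices $f,f_1,\dots,f_M$ span $\Sigma$. So initial data whose span is such a
subspace form a nonempty Zariski open set, and they extend to this cube. Three
vertices of a face span a plane, which meets the two remaining hyperplanes of
the fourth vertex in exactly one point. Hence each step is unique, and every
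sequence of steps leads to the same cube.

For $k=1$, planarity of a face means linear dependence of the cubics
\begin{align*}
 f&=(\lambda-x)(\lambda-o^1)(\lambda-o^2), &
 f_1&=(\lambda-x_1)(\lambda-e^1)(\lambda-o^2),\\
 f_2&=(\lambda-x_2)(\lambda-o^1)(\lambda-e^2), &
 f_{12}&=(\lambda-x_{12})(\lambda-e^1)(\lambda-e^2).
\end{align*}
The determinant of their values at $o^1,e^1,o^2,e^2$ has only two terms. It
vanishes when
\[
 f(e^2)f_1(o^1)f_2(e^1)f_{12}(o^2)=f(e^1)f_1(e^2)f_2(o^2)f_{12}(o^1).
\]
The factors which involve only the parameters cancel, and (\ref{H}) remains.
\end{proof}

Thus both equations studied in \cite{A} descend from quadrilateral lattices. We
have not classified the H-lattices which violate (i) or (ii), in particular
those whose axes all coincide.

\begin{thebibliography}{99}\small

\bibitem{A} V.E.~Adler. Some incidence theorems and integrable discrete
equations. Discrete Comput. Geom. 36 (2006) 489--498; arXiv:nlin/0409065.

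\bibitem{ABS} V.E.~Adler, A.I.~Bobenko, Yu.B.~Suris. Classification of
integrable equations on quad-graphs. The consistency approach. Comm. Math. Phys.
233 (2003) 513--543.

\bibitem{C} H.S.M.~Coxeter. Projective geometry. 2nd ed., Springer, 1987.

\bibitem{DJM} E.~Date, M.~Jimbo, T.~Miwa. Method for generating discrete soliton
equations I. J. Phys. Soc. Japan 51 (1982) 4116--4124.

\bibitem{DS} A.~Doliwa, P.M.~Santini. Multidimensional quadrilateral lattices
are integrable. Phys. Lett. A 233 (1997) 365--372.

\bibitem{FP} S.~Fomin, P.~Pylyavskyy. Incidences and tilings. arXiv:2305.07728.

\bibitem{GS} G.~Gubbiotti, C.~Scimiterna. Reconstructing a lattice equation: a
non-autonomous approach to the Hietarinta equation. SIGMA 14 (2018) 004.

\bibitem{Ha} R.~Hartshorne. Algebraic geometry. Springer, 1977.

\bibitem{H} J.~Hietarinta. A new two-dimensional lattice model that is
``consistent around a cube''. J. Phys. A 37 (2004) L67--L73.

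\bibitem{JLL} Y.~Jiang, P.~Liu, Z.~Liu. Incidence geometry with polarity and
tiled surfaces. arXiv:2611.16862.

\bibitem{K} G.~Kalai. Hyperconnectivity of graphs. Graphs Combin. 1 (1985)
65--79.

\bibitem{N} E.~Nevo. On embeddability and stresses of graphs. Combinatorica 27
(2007) 465--472.

\bibitem{RJGT} A.~Ramani, N.~Joshi, B.~Grammaticos, T.~Tamizhmani.
Deconstructing an integrable lattice equation. J. Phys. A 39 (2006) L145--L149.

\bibitem{RG} J.~Richter-Gebert. Meditations on Ceva's theorem. In: The Coxeter
legacy, AMS, 2006, 227--254.

\bibitem{T} W.~Traves. Generalizing the converse to Pascal's theorem via
hyperplane arrangements and the Cayley--Bacharach theorem. arXiv:1108.3368.

\bibitem{W} W.~Whiteley. Vertex splitting in isostatic frameworks. Structural
Topology 16 (1990) 23--30.

\end{thebibliography}

\end{document}
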